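\documentclass[10pt]{article}
\usepackage[top=1in,bottom=1in,left=1.4in,right=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\gl}{\mathbf{GL}}
\newcommand{\trans}{^\top}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\vc}{vec}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{On spaces of nilpotent matrices in $\F^{n\times n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

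\begin{abstract}
We show that every linear space of nilpotent $n\times n$ matrices over an
algebraically closed field has a simultaneously triangularizable subspace of
codimension at most $2n^{5/3}$. Over $\C$ we lower the bound to
$O(n^{3/2}\log^2n)$. Similar bounds hold for every space in which $k$ given
numbers never occur together as eigenvalues.
\end{abstract}

\section{Introduction}

Let $\F$ be a field, let $\F^{m\times n}$ be the space of $m\times n$ matrices
over $\F$, and let $\bT_n\subset\F^{n\times n}$ consist of the strictly upper
triangular matrices. A linear subspace $\bL\subseteq\F^{n\times n}$ is a
\emph{nil space} if all its elements are nilpotent. We call it
\emph{triangular} if $\bL\subseteq P\bT_nP^{-1}$ for some $P\in\gl(n,\F)$.
Triangular spaces are nil. The converse fails for every $n\ge3$, and we measure
the failure by
\[
 \tau(\bL):=\min_{P\in\gl(n,\F)}\big(\dim\bL-\dim(\bL\cap P\bT_nP^{-1})\big).
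\]
Thus $\tau(\bL)$ is the least number of linear conditions which make $\bL$
triangular. Let $\tau(n,\F)$ be its maximum over all nil spaces in
$\F^{n\times n}$.

The problem of describing nil spaces goes back to Gerstenhaber \cite{Ge}. He
proved that a nil space has dimension at most $\binom n2$, and that it is
triangular if equality holds. (His assumption on the size of $\F$ was removed in
\cite{Se}.) Mathes, Omladi\v c and Radjavi \cite{MOR} found a short proof, and
constructed nil spaces without a nontrivial invariant subspace. The nil spaces
in $\C^{4\times4}$ are classified in \cite{Fa}, and no classification is known
for general $n$. Gerstenhaber's theorem has been extended to spaces without
nonzero eigenvalues \cite{Qu,dSP13,dSP14} and to spaces with few eigenvalues
\cite{OS,LR,dSP26}. See \cite{LQWWZ,Wi} for its relation to extremal problems on
graphs and on other matrix spaces.

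For general $n$ these theorems concern the largest possible dimension, and the
spaces which attain it. They leave open whether a nil space of dimension
$n^2/10$, say, has to resemble a triangular one. The basic question is whether
nilpotency for reasons other than triangularity can account for a positive
proportion of the $n^2$ dimensions, i.e.\ whether $\tau(n,\F)$ has order $n^2$.
We know of no earlier bound of smaller order.

In this paper we answer this question in the negative. We prove that
\begin{equation}\label{main1}
 \tau(n,\F)\le 2n^{5/3}
\end{equation}
for every perfect field with at least $n$ elements, and that
\begin{equation}\label{main2}
 \tau(n,\C)=O(n^{3/2}\log^2n).
\end{equation}
Hence every nil space, whatever its dimension, is a subspace of a conjugate of
$\bT_n$ enlarged by $o(n^2)$ matrices. This describes nil spaces to leading
order. We do not determine the exact order of $\tau(n,\F)$, for which our lower
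bound is $\lfloor(n-1)/2\rfloor$.

Much less than nilpotency is needed. We say that $\bL$ \emph{misses}
$(\lambda_1,\ldots,\lambda_k)\in\F^k$ if no matrix in $\bL$ has all of
$\lambda_1,\ldots,\lambda_k$ among its eigenvalues. Over an algebraically closed
field the nil spaces are the spaces which miss $\lambda_1=1$. Over such a field
we prove \eqref{main1}, and over $\C$ also \eqref{main2}, with $kn$ in place of
$n$, for every space which misses some $k$-tuple
(Theorems \ref{thmF} and \ref{thmC}).

Here is an outline of the proofs for a nil space $\bL$. Suppose that for some
$p\ge1$ one can kill $p$ rows, in a suitable basis, by imposing $dp$ linear
conditions on $\bL$. If this is always possible then $\tau(\bL)\le dn$ by
induction. To find these rows we use only the fact that $v\notin\bL v$ for each
vector $v\ne0$. (The spaces $\bL v$ are also the starting point of
\cite{dSP14}.)

For \eqref{main1} we stratify $\F^n$ by the codimension $\gamma$ of $\bL v$. The
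condition $v\notin\bL v$ forces $\gamma$ to jump, inside the closure of each
stratum, along a subvariety of codimension at most $\gamma$. Hence
$\gamma\ge n^{1/3}$ on a variety of codimension at most $n^{2/3}$. A first order
computation at a smooth point of this variety gives the required rows. This
computation is standard in the theory of spaces of bounded rank \cite{Fl,At}.

For \eqref{main2} we assume that the required rows do not exist. Then $\bL$ can
be normalized by a variant of the operator scaling of Gurvits \cite{Gu}. We show
that there are $g<\sqrt n$ matrices $B_1,\ldots,B_g$ such that
\[
 \bL v+\spn(B_1\bar v,\ldots,B_g\bar v)=\C^n
\]
for all $v\neq0$ in a subspace of dimension $g+1$. They come from the large
negative eigenvalues of a partially transposed matrix. Here we use the iterated
noncommutative Khintchine inequality of Haagerup and Pisier \cite{HP}, see also
\cite{BLNH}, and the net argument of Milman \cite{Mi}. The obstruction to
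$v\in\bL v$ is then a section of $\mathcal O(2)^{\oplus g}$ over
$\C\mathbb P^g$, and such a section has a zero.

The paper is arranged as follows. In \S2 we give the inductive reduction, the
lower bound and the auxiliary inequalities. In \S3 we prove \eqref{main1}. In
\S4 we solve a generalized eigenvector problem for normalized systems of
matrices, and in \S5 we deduce \eqref{main2}. In \S6 we apply these results to
characteristic polynomials, to reductive Lie algebras and to the enumeration of
nil spaces over finite fields.

\section{Preliminary results}

Let $\bL\subseteq\F^{n\times n}$ be a subspace. For a space of row vectors
$\Omega\subseteq\F^{1\times n}$ let $\rho(\Omega)$ be the codimension of
$\{X\in\bL:\ \Omega X=0\}$ in $\bL$. Define
\[
 \delta(\bL):=\min_{\Omega\ne0}\frac{\rho(\Omega)}{\dim\Omega}.
\]
Note that $\delta(\bL)\le n$. Call a class of spaces of square matrices
\emph{hereditary} if it is closed under similarity, under passing to subspaces,
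and under restriction to a nonzero common invariant subspace. The nil spaces
form a hereditary class. So do the spaces which miss a given $k$-tuple.

\begin{lemma}\label{reduce}
Suppose that $\delta\le d$ for all spaces of matrices of order at most $n$ in a
hereditary class. Then $\tau(\bL)\le dn$ for each
$\bL\subseteq\F^{n\times n}$ in this class.
\end{lemma}
\begin{proof}
We use induction on $n$. Choose $\Omega\ne0$ with
$\rho(\Omega)\le d\dim\Omega$, and let $\bU\subsetneq\F^n$ be its annihilator.
The subspace $\bL_1=\{X\in\bL:\ X\F^n\subseteq\bU\}$ has codimension at most
$d(n-\dim\bU)$ in $\bL$. If $\bU=0$ we are done. Otherwise the restrictions to
$\bU$ of the elements of $\bL_1$ form a space in our class. It has a triangular
subspace of codimension at most $d\dim\bU$. The preimage of this subspace in
$\bL_1$ has the same codimension. It is triangular, because it maps $\F^n$ into
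$\bU$.
\end{proof}

\begin{lemma}\label{descent}
Let $\F$ be a perfect field with algebraic closure $\bar\F$. Then
$\delta(\bL)=\delta(\bL\otimes\bar\F)$.
\end{lemma}
\begin{proof}
Let $\bar\delta=\delta(\bL\otimes\bar\F)$. Obviously
$\bar\delta\le\delta(\bL)$. We now work over $\bar\F$. The number $\rho(\Omega)$
is the dimension of the span of the functionals $X\mapsto uXv$ on
$\bL\otimes\bar\F$, where $u\in\Omega$ and $v\in\bar\F^n$. Hence the
nonnegative function $\phi(\Omega)=\rho(\Omega)-\bar\delta\dim\Omega$ satisfies
\[
 \phi(\Omega+\Omega')+\phi(\Omega\cap\Omega')\le\phi(\Omega)+\phi(\Omega').
\]
So the sum of all subspaces on which $\phi$ vanishes is again such a subspace.
It is nonzero and invariant under the Galois group, hence defined over $\F$.
\end{proof}

The next proposition is based on the familiar nontriangular nil space of order
$3$, which is the case $m=1$ of its proof.

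\begin{prop}\label{lower}
$\tau(n,\F)\ge\lfloor(n-1)/2\rfloor$ for every field $\F$.
\end{prop}
\begin{proof}
Let $m=\lfloor(n-1)/2\rfloor$ and let $J\in\F^{2m\times2m}$ be invertible and
alternating. For $x\in\F^{2m}$ put
\[
 X(x)=\begin{bmatrix}0&x\trans J\\ x&0\end{bmatrix},
\]
with a zero row and column appended if $n$ is even. Since $x\trans Jx=0$ we have
$X(x)^3=0$. On the other hand $X(x)X(y)e_1=(x\trans Jy)e_1$. Products of
elements of a triangular space are nilpotent. So a triangular subspace
corresponds to an isotropic subspace of $\F^{2m}$, whose codimension is at
least $m$.
\end{proof}

The rest of this section is used only in \S4. We write $|\cdot|$ for the
Euclidean norm, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and the
Frobenius norms. Inequalities between Hermitian matrices refer to the positive
semidefinite order. Logarithms are natural. For a block matrix
$M=[M_{ab}]_{a,b=1}^N$ with $M_{ab}\in\C^{N\times N}$, and for $x,y\in\C^N$, set
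\[
 M^\Gamma:=[M_{ba}]_{a,b=1}^N,\qquad \ptr M:=\sum_aM_{aa},\qquad
 M(x,y):=\sum_{a,b}\bar x_ay_bM_{ab}.
\]
These are the partial transpose, the partial trace and a partial evaluation of
$M$. If $M$ is Hermitian then so is $M^\Gamma$, and
\begin{equation}\label{square}
 \ptr\big((M^\Gamma)^2\big)=\sum_{a,b}M_{ab}M_{ba}=\ptr(M^2).
\end{equation}
The following inequalities are known in quantum information theory.

\begin{lemma}\label{block}
If $M\ge0$ then $0\le M(x,x)\le|x|^2\ptr M$ and $\|M^\Gamma\|\le\|\ptr M\|$.
\end{lemma}
\begin{proof}
Write $M_{ab}=F_a^*F_b$. Then $u^*M(x,x)u=|\sum_ax_aF_au|^2$, which is at most
$|x|^2\sum_a|F_au|^2$. This gives the first claim. For
$z=(z_1,\ldots,z_N)\in(\C^N)^N$ the Cauchy--Schwarz inequality gives
\[
 |z^*M^\Gamma z|=\Big|\sum_{a,b}(F_bz_a)^*(F_az_b)\Big|
 \le\sum_{a,b}|F_bz_a|^2=\sum_az_a^*(\ptr M)z_a.\qedhere
\]
\end{proof}

By a \emph{Gaussian vector} in $\C^N$ we mean a vector whose real and imaginary
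coordinates are independent centered normal variables of variance $1/2$. We
quote two facts about such a vector $x$. First, let
$A_1,\ldots,A_N\in\C^{p\times q}$ and
\[
 s^2=\max\Big(\Big\|\sum_aA_aA_a^*\Big\|,\ \Big\|\sum_aA_a^*A_a\Big\|\Big).
\]
Then $\Pr(\|\sum_ax_aA_a\|\ge t)\le(p+q)e^{-t^2/2s^2}$. This is
\cite[Theorem 4.1.1]{Tr}, applied to the coefficients $A_a/\sqrt2$ and
$\mathrm iA_a/\sqrt2$. Integration bounds the second moment by
$2s^2(1+\log(p+q))$. In particular
\begin{equation}\label{khin}
 \E\Big\|\sum_ax_aA_a\Big\|^2\le9s^2\log N
 \qquad\text{if } N\ge2\text{ and }p+q\le N^3.
\end{equation}
Second, let $f:\C^N\to\mathbb R$ be $\kappa$-Lipschitz and assume that
$\Pr(f(x)\ge\mu)\ge1/2$. Gaussian concentration \cite[\S2.1]{Le} states that
\begin{equation}\label{conc}
 \Pr(f(x)<\mu-t)\le e^{-t^2/\kappa^2}\qquad\text{for }t\ge0.
\end{equation}

\section{Spaces in $\F^{n\times n}$ which miss $k$ eigenvalues}

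\begin{theo}\label{thmF}
Let $\F$ be algebraically closed, and let $\bL\subseteq\F^{n\times n}$ be a
subspace which misses $(\lambda_1,\ldots,\lambda_k)$. Then
\[
 \delta(\bL)\le2k^{5/3}n^{2/3},\qquad \tau(\bL)\le2(kn)^{5/3}.
\]
\end{theo}

We need two lemmas, in which the assumptions of the theorem are in force. Let
$\bW=\F^{n\times k}$, $N=kn$ and $\Lambda=\diag(\lambda_1,\ldots,\lambda_k)$.
For $V\in\bW$ put
\[
 \bL V:=\{XV:\ X\in\bL\},\qquad \gamma(V):=N-\dim\bL V.
\]
If $V$ has a zero column then $\gamma(V)\ge n$. If $V$ has no zero column and
$XV=V\Lambda$, then each $\lambda_i$ is an eigenvalue of $X$. Therefore
\begin{equation}\label{avoid}
 \gamma(V)<n\quad\Longrightarrow\quad V\Lambda\notin\bL V.
\end{equation}
For an irreducible closed cone $Z\subseteq\bW$, possibly $\{0\}$, let
$\gamma(Z)$ be the minimum of $\gamma$ on $Z$. It is attained on a dense open
subset $Z^\circ\subseteq Z$.

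\begin{lemma}\label{jump}
If $\gamma(Z)<n$ then there is an irreducible closed cone $Z'\subset Z$ such
that $\gamma(Z')>\gamma(Z)$ and $\dim Z'\ge\dim Z-\gamma(Z)$.
\end{lemma}
\begin{proof}
Write $\gamma=\gamma(Z)$. The spaces $\bL V$, $V\in Z^\circ$, are the images of
a family of linear maps of constant rank. So they form a subbundle of
$Z^\circ\times\bW$. Hence
\[
 S^\circ:=\{(V,Y):\ V\in Z^\circ,\ Y\in V\Lambda+\bL V\}
\]
is closed in $Z^\circ\times\bW$, and is irreducible of dimension
$\dim Z+N-\gamma$. It is invariant under $(V,Y)\mapsto(tV,tY)$ for $t\ne0$. So
its closure $S$ in $Z\times\bW$ is an irreducible cone, and contains the origin.

The closed cone $\{V:\ (V,0)\in S\}$ is nonempty and is cut out of $S$ by $N$
equations. Let $Z'$ be any of its irreducible components. Then $Z'$ is a cone
and $\dim Z'\ge\dim Z-\gamma$. Since $S\cap(Z^\circ\times\bW)=S^\circ$, it
follows from \eqref{avoid} that $Z'\cap Z^\circ=\emptyset$. That is,
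$\gamma(Z')>\gamma$.
\end{proof}

\begin{lemma}\label{tangent}
Let $Z\subseteq\bW$ be an irreducible closed cone of codimension $c$, with
$\gamma=\gamma(Z)\ge1$. Then $\delta(\bL)\le k(N/\gamma+c)$.
\end{lemma}
\begin{proof}
Choose a smooth point $V$ of $Z$ which lies in $Z^\circ$. The tangent space
$\bW_0\subseteq\bW$ of $Z$ at $V$ has codimension $c$. We claim that
\begin{equation}\label{kerim}
 X\in\bL,\quad XV=0,\quad Y\in\bW_0\quad\Longrightarrow\quad XY\in\bL V.
\end{equation}
Let $r=N-\gamma$, and choose $X_1,\ldots,X_r\in\bL$ so that $X_1V,\ldots,X_rV$
is a basis of $\bL V$. The polynomial map
$V'\mapsto X_1V'\wedge\cdots\wedge X_rV'\wedge XV'$ from $\bW$ to
$\bigwedge^{r+1}\bW$ vanishes on $Z$. Hence its derivative at $V$ in the
direction $Y$ is zero. As $XV=0$, this derivative is
$X_1V\wedge\cdots\wedge X_rV\wedge XY$. This proves \eqref{kerim}.

Let $\Theta\subseteq\F^{k\times n}$ be the annihilator of $\bL V$ with respect
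to the pairing $(U,Y)\mapsto\tr UY$. Then $\dim\Theta=\gamma$. Let $\Omega$ be
spanned by all rows of all matrices in $\Theta$. Then $k\dim\Omega\ge\gamma$.
Moreover $\Omega X=0$ if and only if
\begin{equation}\label{trzero}
 \tr UXY=0
\end{equation}
for all $U\in\Theta$ and $Y\in\bW$.

Fix a complement $\bW_1$ of $\bW_0$. Impose on $X\in\bL$ the $N$ conditions
$XV=0$, and the $c\gamma$ conditions which express \eqref{trzero} for
$U\in\Theta$, $Y\in\bW_1$. By \eqref{kerim} the equality \eqref{trzero} then
holds also for $Y\in\bW_0$. So $\rho(\Omega)\le N+c\gamma$, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmF}]
By Lemma \ref{reduce} it suffices to bound $\delta(\bL)$. Since
$\delta(\bL)\le n$, we may assume that $k<n$. Let $\xi=N^{1/3}$ and
$h=\lceil\xi\rceil$, so that $h\le n$. Start with $Z=\bW$, and apply Lemma
\ref{jump} as long as $\gamma(Z)<h$. The values of $\gamma(Z)$ met on the way
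are distinct integers smaller than $h$. Hence we arrive at a cone $Z$ with
$\gamma(Z)\ge h$, whose codimension is at most
\[
 1+2+\cdots+(h-1)\le\frac{\xi(\xi+1)}2\le\xi^2.
\]
Lemma \ref{tangent} gives
$\delta(\bL)\le k(N/h+\xi^2)\le2k\xi^2=2k^{5/3}n^{2/3}$.
\end{proof}

\begin{corol}\label{perfect}
If $\F$ is a perfect field with at least $n$ elements then
$\tau(n,\F)\le2n^{5/3}$.
\end{corol}
\begin{proof}
Let $\bL\subseteq\F^{p\times p}$ be nil, where $p\le n$. The entries of $X^p$
are homogeneous polynomials of degree $p\le|\F|$ which vanish at all points of
$\bL$. So they are zero polynomials, and $\bL\otimes\bar\F$ is nil. Theorem
\ref{thmF} with $k=1$ and Lemma \ref{descent} give $\delta(\bL)\le2n^{2/3}$. Now
apply Lemma \ref{reduce} to the class of nil spaces over $\F$.
\end{proof}

\section{Eigenvectors of normalized systems of matrices}

Let $D>0$. We say that $Y_1,\ldots,Y_l\in\C^{N\times N}$ is a \emph{normalized
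system of degree $D$} if
\begin{equation}\label{normal}
 \sum_jY_jY_j^*=DI_N,\qquad
 \Big\|\sum_jc_jY_j\Big\|_F\le|c|\quad\text{for all }c\in\C^l.
\end{equation}
An example is given by the matrix units corresponding to a directed graph in
which each vertex has $D$ incoming edges.

\begin{theo}\label{eigen}
Let $N\ge2$, and let $Y_1,\ldots,Y_l\in\C^{N\times N}$ be a normalized system of
degree $D\ge250000\sqrt N\log^2N$. Then for each $A\in\C^{N\times N}$ there
exists $v\ne0$ such that $\spn(Y_1v,\ldots,Y_lv)$ contains $Av$ and has
codimension less than $\sqrt N$ in $\C^N$.
\end{theo}

We keep these assumptions until the end of the proof. Put
\begin{equation}\label{theta}
 \beta:=\log N,\qquad \theta:=\frac D{208\beta}\ge1200\sqrt N\beta.
\end{equation}
Let $\vc Y$ be the vector formed by stacking the columns of $Y$. Define the
block matrices
\[
 P:=\sum_j(\vc Y_j)(\vc Y_j)^*,\qquad Q:=P^\Gamma.
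\]
So $P_{ab}=\sum_jY_je_ae_b^*Y_j^*$. The conditions \eqref{normal} say that
$\ptr P=DI$ and $0\le P\le I$. In particular $D\le N$. Using \eqref{square} we
obtain
\begin{equation}\label{Qfacts}
 Q(v,v)=\sum_j(Y_jv)(Y_jv)^*,\qquad \ptr Q=DI,\qquad
 \ptr(Q^2)=\ptr(P^2)\le DI.
\end{equation}
Split the spectral decomposition of $Q$ as
\[
 Q=Q_0+Q_+-Q_-,
\]
where $Q_0$, $Q_+$ and $-Q_-$ correspond to the eigenvalues in
$[-\theta,\theta]$, $(\theta,\infty)$ and $(-\infty,-\theta)$. Then
$0\le Q_\pm\le Q^2/\theta$. Therefore
\begin{equation}\label{spikes}
 \ptr Q_\pm\le\frac D\theta I,\qquad
 g:=\rank Q_-\le\frac{\tr Q^2}{\theta^2}\le\frac{DN}{\theta^2}
 =\frac{208\beta N}{\theta}<\sqrt N.
\end{equation}

\begin{lemma}\label{bulk}
For a Gaussian vector $v$ the inequality $Q_0(v,v)\ge\frac D2I$ holds with
probability at least $1/2$.
\end{lemma}
\begin{proof}
We have $Q_0^\Gamma=P-Q_+^\Gamma+Q_-^\Gamma$. By Lemma \ref{block} and
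\eqref{spikes} its norm is at most $1+2D/\theta=1+416\beta$. Also
$Q_0^2\le Q^2$. Hence \eqref{square}, \eqref{theta} and \eqref{Qfacts} give
\begin{equation}\label{four}
 \|Q_0\|\le\theta,\qquad\|Q_0^\Gamma\|\le\theta,\qquad
 \|\ptr((Q_0^\Gamma)^2)\|=\|\ptr(Q_0^2)\|\le D\le\theta^2.
\end{equation}

Let $x,y$ be independent Gaussian vectors. Write $Q_0(x,y)=\sum_by_bC_b$, where
$C_b=\sum_a\bar x_a(Q_0)_{ab}$. Let $R$ be the block row and $S$ the block
column with entries $C_1,\ldots,C_N$. For fixed $x$ the inequality \eqref{khin}
gives
\[
 \E_y\|Q_0(x,y)\|^2\le9\beta\,(\|R\|^2+\|S\|^2).
\]
Now $R=\sum_a\bar x_aR_a$, where $R_a$ is the $a$-th block row of $Q_0$.
Likewise $S=\sum_a\bar x_aS_a$, where $S_a$ is the $a$-th block column of
$Q_0^\Gamma$. We have
\begin{align*}
 \sum_aR_aR_a^*&=\ptr(Q_0^2),& \sum_aR_a^*R_a&=Q_0^2,\\
 \sum_aS_aS_a^*&=(Q_0^\Gamma)^2,& \sum_aS_a^*S_a&=\ptr((Q_0^\Gamma)^2).
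\end{align*}
By \eqref{khin} and \eqref{four} both $\E\|R\|^2$ and $\E\|S\|^2$ are at most
$9\beta\theta^2$. So $\E\|Q_0(x,y)\|^2\le162\beta^2\theta^2$, and
$\E\|Q_0(x,y)\|\le13\beta\theta$.

The vectors $v=(x+y)/\sqrt2$ and $v'=(x-y)/\sqrt2$ are again independent and
Gaussian. Since $\E\,Q_0(v',v')=\ptr Q_0$, Jensen's inequality gives
\begin{align*}
 \E\|Q_0(v,v)-\ptr Q_0\|&\le\E\|Q_0(v,v)-Q_0(v',v')\|\\
 &=\E\|Q_0(x,y)+Q_0(y,x)\|\le26\beta\theta=D/8.
\end{align*}
Hence $\|Q_0(v,v)-\ptr Q_0\|\le D/4$ with probability at least $1/2$. Finally
$\ptr Q_0\ge\ptr Q-\ptr Q_+\ge(D-D/\theta)I\ge\frac34DI$.
\end{proof}

Write $Q_-=\sum_{i=1}^g(\vc B_i)(\vc B_i)^*$ with $B_i\in\C^{N\times N}$. Then
\[
 Q_-(v,v)=\sum_{i=1}^g(B_i\bar v)(B_i\bar v)^*.
\]
Note that $\bar v$ appears here, whereas $v$ appears in \eqref{Qfacts}. Define
\[
 K(v):=[\,Y_1v,\ldots,Y_lv,\ B_1\bar v,\ldots,B_g\bar v\,]\in\C^{N\times(l+g)}.
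\]

\begin{lemma}\label{onto}
There exists $G\in\C^{N\times(g+1)}$ such that $\rank K(Gz)=N$ for every unit
vector $z\in\C^{g+1}$.
\end{lemma}
\begin{proof}
Let $\sigma(v)=\min_{|u|=1}|K(v)^*u|$. We have
\[
 K(v)K(v)^*=Q(v,v)+Q_-(v,v)=Q_0(v,v)+Q_+(v,v)\ge Q_0(v,v).
\]
By Lemma \ref{bulk} a Gaussian vector satisfies $\sigma(v)\ge\sqrt{D/2}$ with
probability at least $1/2$. By \eqref{normal} the first $l$ columns of $K(v)$
form a matrix of norm at most $|v|$. By Lemma \ref{block} and \eqref{spikes} we
have $\|Q_-(v,v)\|\le|v|^2D/\theta$. Hence $\|K(v)\|\le\kappa|v|$, where
$\kappa^2=2D/\theta$. As $K$ is linear over $\mathbb R$, the function $\sigma$
is $\kappa$-Lipschitz. Take $t=\sqrt D/5$ in \eqref{conc} to get
\begin{equation}\label{tail}
 \Pr\big(\sigma(v)<\sqrt D/2\big)\le e^{-\theta/50}.
\end{equation}

Let the columns of $G$ be independent Gaussian vectors. Then $Gz$ is Gaussian
for each fixed unit vector $z$. By \eqref{spikes}, $g+1\le\min(N,2\sqrt N)$.
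The unit sphere of $\C^{g+1}$ has a $\frac1{4N}$-net with at most
\[
 (1+8N)^{2g+2}\le(9N)^{4\sqrt N}\le e^{20\sqrt N\beta}
\]
points. By \eqref{theta} and \eqref{tail}, the probability that
$\sigma(Gz)<\sqrt D/2$ at some point of the net is at most
$e^{-4\sqrt N\beta}<1/2$. Since $\E\|G\|_F^2\le N^2$, the probability that
$\|G\|>\sqrt2N$ is at most $1/2$. Fix $G$ for which neither event occurs. The
Lipschitz constant of $z\mapsto\sigma(Gz)$ is then at most
$\sqrt2N\kappa\le N\sqrt D$. So $\sigma(Gz)\ge\sqrt D/4$ on the whole sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eigen}]
Let $G$ be as in Lemma \ref{onto}, let $|z|=1$ and put $v=Gz$. Then $v\ne0$, and
the codimension of $\spn(Y_1v,\ldots,Y_lv)$ is at most $g<\sqrt N$. Define
$c(z)\in\C^l$ and $f(z)\in\C^g$ by
\[
 \begin{bmatrix}c(z)\\ f(z)\end{bmatrix}
 =K(v)^*\big(K(v)K(v)^*\big)^{-1}Av.
\]
They depend continuously on $z$, and
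\[
 Av=\sum_jc_j(z)Y_jv+\sum_if_i(z)B_i\bar v.
\]
It remains to find a zero of $f$, and we may assume that $g\ge1$. If
$|\omega|=1$, the matrix $K(v)K(v)^*$ does not change when $z$ is replaced by
$\omega z$. Since
\[
 f_i(z)=v\trans B_i^*\big(K(v)K(v)^*\big)^{-1}Av,
\]
we get $f(\omega z)=\omega^2f(z)$. So $f$ is a continuous section of the bundle
$\mathcal O(2)^{\oplus g}$ over $\C\mathbb P^g$. The Euler number of this bundle
is $2^g\ne0$. Hence $f$ has a zero.
\end{proof}

The assumption on $D$ in Theorem \ref{eigen} is sharp up to the constant and
the factor $\log^2N$. Let $N=p^2$ with $p\ge2$, and partition matrices into
$p\times p$ blocks. Take an orthonormal basis of the space of matrices whose
first block column consists of skew-symmetric blocks, and whose other block
columns vanish. It is a normalized system of degree $(p-1)/2$. Let $w\in\C^p$ be
the first block of $v$, and let the $a$-th block of $Av$ be $w_ae_a$. If $Av$
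lies in the span of the vectors $Y_jv$ then $w_a^2=0$ for all $a$, and this span
is zero.

\section{Spaces in $\C^{n\times n}$ which miss $k$ eigenvalues}

\begin{theo}\label{thmC}
There is an absolute constant $C$ with the following property. If a subspace
$\bL\subseteq\C^{n\times n}$ misses $(\lambda_1,\ldots,\lambda_k)$ then
\[
 \delta(\bL)\le Ck^{3/2}n^{1/2}\log^2(2kn),\qquad
 \tau(\bL)\le C(kn)^{3/2}\log^2(2kn).
\]
In particular $\tau(n,\C)\le Cn^{3/2}\log^2(2n)$.
\end{theo}

The link with \S4 is the following scaling lemma.

\begin{lemma}\label{scale}
Let $\bL\subseteq\C^{n\times n}$ be a subspace with $\delta(\bL)\ge d+1$, where
$d$ is a positive integer. Then there exists $R\in\gl(n,\C)$ such that $R\bL$
contains a normalized system of degree $d$.
\end{lemma}
\begin{proof}
Let $X_1,\ldots,X_l$ be a basis of $\bL$. For a Hermitian $H\in\C^{n\times n}$
put $G(H)=[\tr X_i^*HX_j]_{i,j=1}^l$. The map $G$ is linear and preserves the
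positive semidefinite order. If $\Pi$ is an orthogonal projection of rank $p\ge1$
then
\[
 \rank G(\Pi)=\dim\Pi\bL\ge(d+1)p.
\]
List eigenvalues in decreasing order. By compactness there is $\varepsilon>0$
such that the $(d+1)p$-th eigenvalue of $G(\Pi)$ is at least $\varepsilon$, for
all $p$ and $\Pi$.

Let $H$ be positive definite with eigenvalues $h_1\ge\cdots\ge h_n$. For each
$p$ we have $H\ge h_p\Pi$ for an orthogonal projection $\Pi$ of rank $p$. So the
$(d+1)p$-th eigenvalue of $G(H)$ is at least $\varepsilon h_p$. It follows that
\[
 \psi(H):=\log\det(I+G(H))-d\log\det H
 \ge\sum_{p=1}^n\big((d+1)\log(1+\varepsilon h_p)-d\log h_p\big).
\]
Each summand is bounded below, and tends to infinity as $h_p\to0$ or
$h_p\to\infty$. Hence $\psi$ attains its minimum at some positive definite $H$.
Put
\[
 R=H^{1/2},\qquad M=[m_{ij}]=(I+G(H))^{-1/2},\qquad Y_j=R\sum_im_{ij}X_i.
\]
The Gram matrix $[\tr Y_i^*Y_j]$ equals $MG(H)M\le I$. This is the second
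condition in \eqref{normal}. For each Hermitian $E$ the derivative of $\psi$ at
$H$ in the direction $RER$ vanishes. Thus
\[
 0=\tr\big(MG(RER)M\big)-d\tr E=\sum_j\tr Y_j^*EY_j-d\tr E.
\]
Therefore $\sum_jY_jY_j^*=dI_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Lemma \ref{reduce} it suffices to bound $\delta(\bL)$. As before we may
assume that $k<n$. Put $N=kn\ge2$ and
\[
 d=\big\lceil250000\,k\sqrt N\log^2N\big\rceil.
\]
We show that $\delta(\bL)<d+1$. Suppose not, and let $R$ and $Y_1,\ldots,Y_l$ be
given by Lemma \ref{scale}. The $N\times N$ matrices
$Y_j'=k^{-1/2}\diag(Y_j,\ldots,Y_j)$ form a normalized system of degree $d/k$.
Apply Theorem \ref{eigen} to this system and to
$A=\diag(\lambda_1R,\ldots,\lambda_kR)$. We obtain
$v=(v_1,\ldots,v_k)\in(\C^n)^k$ and scalars $c_j$ with $Av=\sum_jc_jY_j'v$. The
matrix $X=k^{-1/2}R^{-1}\sum_jc_jY_j$ belongs to $\bL$ and satisfies
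\[
 Xv_i=\lambda_iv_i,\qquad i=1,\ldots,k.
\]
If some $v_i$ were zero, the span of the vectors $Y_j'v$ would have codimension
at least $n>\sqrt N$, contrary to Theorem \ref{eigen}. So all of
$\lambda_1,\ldots,\lambda_k$ are eigenvalues of $X$. This contradicts the
assumption on $\bL$.
\end{proof}

\section{Some applications}

We begin with an inverse theorem for the characteristic polynomial.

\begin{corol}
Let $\bL\subseteq\C^{n\times n}$ be a subspace, and assume that the Zariski
closure of the set of characteristic polynomials of its elements has dimension
less than $k$. Then $\tau(\bL)\le C(kn)^{3/2}\log^2(2kn)$. This applies in
particular if each matrix in $\bL$ has fewer than $k$ distinct eigenvalues.
\end{corol}
\begin{proof}
A monic polynomial has finitely many $k$-tuples of roots. So the $k$-tuples
which $\bL$ does not miss lie in a subvariety of $\C^k$ of dimension less than
$k$. Apply Theorem \ref{thmC} to any other $k$-tuple.
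\end{proof}

The next corollary covers nil spaces of orthogonal and of symplectic type.

\begin{corol}
Let $\mathfrak g\subseteq\C^{n\times n}$ be the Lie algebra of a reductive
algebraic subgroup of $\gl(n,\C)$, and let $\bL\subseteq\mathfrak g$ be a nil
space. Then the nilpotent elements of some Borel subalgebra of $\mathfrak g$
include a subspace of $\bL$ of codimension at most $Cn^{3/2}\log^2(2n)$.
\end{corol}
\begin{proof}
A triangular subspace of $\bL$ generates a solvable Lie subalgebra of
$\mathfrak g$, and hence lies in a Borel subalgebra. Apply Theorem \ref{thmC}.
\end{proof}

Finally we count nil spaces over a finite field. To leading order in the
exponent, they are no more numerous than the subspaces of $\bT_n$.

\begin{corol}
Let $q\ge n$ be a prime power and let $0\le l\le\binom n2$. The number of
$l$-dimensional nil spaces in $\F_q^{n\times n}$ is
\[
 q^{\,l\left(\binom n2-l\right)+O(n^{11/3})},
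\]
with an absolute implied constant. Hence the total number of nil spaces in
$\F_q^{n\times n}$ is $q^{\,n^4/16+O(n^{11/3})}$.
\end{corol}
\begin{proof}
Let $m=\binom n2$. The number of $j$-dimensional subspaces of $\F_q^m$ lies
between $q^{j(m-j)}$ and $4q^{j(m-j)}$. The subspaces of $\bT_n$ give the lower
bound. Let $s=\min(l,\lfloor2n^{5/3}\rfloor)$. By Corollary \ref{perfect} an
$l$-dimensional nil space is determined by a matrix $P\in\gl(n,\F_q)$, an
$(l-s)$-dimensional subspace of $\bT_n$, and $s$ further matrices. The number of
such data is at most
\[
 4q^{\,n^2+(l-s)(m-l+s)+sn^2}\le q^{\,l(m-l)+O(n^{11/3})}.
\]
By Gerstenhaber's theorem no nil space has dimension larger than $m$. Summation
over $l$ gives the last claim.
\end{proof}

There remains a gap between Proposition \ref{lower} and Theorem \ref{thmC}. We
do not know whether $\tau(n,\C)=O(n)$. The example at the end of \S4 shows that
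the exponent $3/2$ cannot be lowered by weakening the assumption on $D$ in
Theorem \ref{eigen}.

\end{document}
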